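\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Ls}{L^1(\omega_s)}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jx}{\langle x\rangle}

\begin{document}

\title[Uniqueness for the nonlocal ergodic problem]{The sharp uniqueness threshold for the nonlocal ergodic control problem in $\rd$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the equation
$$(-\Delta)^s u+\tfrac1m|\nabla u|^m=f-\lambda\quad\text{in }\rd,$$
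with $s\in(\frac12,1)$, $m>1$ and $f$ continuous and coercive, has only one solution $(u,\lambda)$ with $\min u=0$. For $d=1$ there is at most one, whatever $f$ is. For $d\ge2$ there is exactly one if $f=O(|x|^\gamma)$ with $\gamma\le m(2s-1)/(2s)$. For every larger $\gamma$ we construct a smooth $f=O(|x|^\gamma)$ for which $\lambda$ can take any value in a nondegenerate interval. We also remove the growth hypothesis from the existence theorem of Biswas and Topp, and give an integral test for solvability that is exact for radially nondecreasing $f$.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the ergodic problem
\begin{equation}\label{EP}
(-\Delta)^s u+\frac1m|\nabla u|^m=f-\lambda\quad\text{in }\rd,
\end{equation}
where $s\in(\frac12,1)$, $m>1$ and $f\in C(\rd)$ are given, and
$$(-\Delta)^su(x)=-\,\mathrm{P.V.}\int_{\rd}(u(y)-u(x))K(y-x)\,dy,\qquad K(y)=c_{d,s}|y|^{-d-2s}.$$
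It is the Bellman equation for minimizing the long-run average of $f(X_t)+\frac1{m'}|\zeta_t|^{m'}$, where $dX_t=-\zeta_t\,dt+dL_t$, the process $L$ is $2s$-stable and $m'=m/(m-1)$. Let $\omega_s(y)=(1+|y|^{d+2s})^{-1}$. We call $(u,\lambda)$ an \emph{eigenpair}, and $\lambda$ an \emph{eigenvalue}, if $u\in C(\rd)\cap\Ls$ is a viscosity solution of \eqref{EP} that is \emph{bounded from below}. Eigenfunctions that differ by a constant are identified.

For the Laplacian and coercive $f$, uniqueness of the eigenpair goes back to Bensoussan \& Frehse \cite{BF} for $m=2$; see also Ichihara \cite{Ich}. Barles \& Meireles \cite{BM} proved it for $m\ge2$ and every locally Lipschitz coercive $f$. Arapostathis, Biswas \& Caffarelli \cite{ABC} proved it for $m<2$ when $|\nabla f|\le C(1+|f|^{2-1/m})$. In a different class of diffusion problems, with near-monotone costs, multiple solutions can occur \cite{Ara}. Nonlocal problems were studied in the periodic setting in \cite{BCCI,BKLT}, and for bounded, compactly supported kernels in \cite{BC}.

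Problem \eqref{EP} itself was treated by Biswas \& Topp \cite{BT} under two hypotheses.
\begin{itemize}
\item[(F1)] $|f(x)|\le C(1+|x|^\gamma)$ for some $\gamma<m(2s-1)$.
\item[(F2)] $f(x)\to+\infty$ as $|x|\to\infty$.
\end{itemize}
Write $\cL u$ for the left-hand side of \eqref{EP}. With inequalities understood in the viscosity sense, put
\begin{align*}
\lambda^*(f)&=\inf\{\lambda:\ \cL u\ge f-\lambda\text{ in }\rd\text{ for some }u\in C(\rd)\cap\Ls,\ u\ge0\},\\
\lambda_*(f)&=\sup\{\lambda:\ \cL u\le f-\lambda\text{ in }\rd\text{ for some }u\in C(\rd)\cap\Ls,\ u\le0\}.
\end{align*}
Their main result \cite[Theorem 1.1]{BT} states that, under (F1)--(F2), $\lambda^*=\lambda_*$ is an eigenvalue, it has only one eigenfunction, and it is strictly increasing in $f$. They could neither exclude other eigenvalues nor exhibit one. The question is still listed as open by Quaas \& Topp \cite{QT}, who meet a similar difficulty for the censored fractional Laplacian.

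We show that the answer depends on the dimension and on the growth of $f$. For $0\le\gamma_0\le\gamma$, consider the condition
\begin{itemize}
\item[(F3)] $C^{-1}|x|^{\gamma_0}-C\le f(x)\le C(1+|x|^\gamma)$ in $\rd$,
\end{itemize}
and define
$$\gamma_c(\gamma_0)=\frac{m(2s-1)+(m+2s-1)\gamma_0}{2s}.$$
Our main result is the following.

\begin{thm}\label{T1}
Let $s\in(\frac12,1)$ and $m>1$.
\begin{itemize}
\item[(i)] If $d=1$, then for every $f\in C(\R)$ satisfying {\rm(F2)} there is at most one eigenpair.
\item[(ii)] In any dimension, if $f\in C(\rd)$ satisfies {\rm(F2)} and {\rm(F3)} with $\gamma\le\gamma_c(\gamma_0)$, there is at most one eigenpair.
\item[(iii)] If $d\ge2$ and $\gamma_c(\gamma_0)<\gamma<m(2s-1)$, there exists $f\in C^\infty(\rd)$ satisfying {\rm(F2)} and {\rm(F3)} whose eigenvalues fill an interval $[\lambda^*,\bar\lambda]$ with $\bar\lambda>\lambda^*$.
\end{itemize}
\end{thm}

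For $\gamma_0=0$ the lower bound in (F3) follows from (F2). Thus, for $d\ge2$, hypotheses (F1)--(F2) guarantee a unique eigenpair if and only if
$$\gamma\le\frac{m(2s-1)}{2s}.$$
Since $\gamma_c(\gamma_0)>\gamma_0$, part (ii) also covers every $f$ comparable to a power of $|x|$. Part (iii) holds for all $m>1$, in contrast with the result of \cite{BM} for $m\ge2$.

Our second result shows that the conclusions of \cite[Theorem 1.1]{BT} need no growth hypothesis beyond the necessary condition $\lambda^*<\infty$. Set
$$\overline f(r)=1+\sup_{|x|\le r}|f(x)|,\qquad \underline f(r)=\inf_{|x|\ge r}\max\{f(x),0\}.$$

\begin{thm}\label{T2}
Let $s\in(\frac12,1)$, $m>1$, and let $f\in C(\rd)$ satisfy {\rm(F2)}.
\begin{itemize}
\item[(i)] We have $\lambda_*=\lambda^*\in(-\infty,+\infty]$. An eigenpair exists if and only if $\lambda^*<\infty$, and then $\lambda^*$ is the least eigenvalue.
\item[(ii)] If $\lambda^*<\infty$, its eigenfunction $u^*$ is unique. Moreover, $\lambda^*(g)<\lambda^*(f)$ for every continuous coercive $g\lneq f$.
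\item[(iii)] We have
$$\int_1^\infty\frac{\overline f(r)^{1/m}}{r^{2s}}\,dr<\infty\ \Longrightarrow\ \lambda^*<\infty\ \Longrightarrow\ \int_1^\infty\frac{\underline f(r)^{1/m}}{r^{2s}}\,dr<\infty.$$
\item[(iv)] Under {\rm(F1)}, the set of eigenvalues is the interval $[\lambda^*,\bar\lambda]$, where
$$\bar\lambda=\lim_{\eps\downarrow0}\lambda^*\bigl(f+\eps|x|^{\gamma'}\bigr)\quad\text{for any }\gamma'\in(\gamma,m(2s-1)).$$
\end{itemize}
\end{thm}

For radially nondecreasing $f$ the three conditions in (iii) are equivalent. For example, if $f=|x|^{m(2s-1)}(\log|x|)^{-p}$ near infinity, an eigenpair exists exactly when $p>m$. In \cite{BT}, nonexistence was shown for $f\ge c|x|^{m(2s-1)}$.

Let us comment on the proofs. To obtain uniqueness we approximate an arbitrary eigenfunction by bounded subsolutions. This strategy is that of \cite{BM}, where an exponential change of unknown is available. For Theorem \ref{T1}(ii) we use a slowly flattening concave function instead, and control the nonlocal error by a gradient bound of the natural order $\overline f^{\,1/m}$. On the line we cut off the derivative of the solution, and choose the cutoff by a contact set argument in the style of Alexandrov, Bakelman and Pucci. The example in Theorem \ref{T1}(iii) is built from a chain of parallel tubes with thin, expensive walls. We treat only the model equation \eqref{EP}, not the more general kernels and Hamiltonians also considered in \cite{BT}. The optimality of $\gamma_c(\gamma_0)$ is proved only within the range (F1).

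\subsection*{Basic notations and organization of the paper}
We write $\sigma=2s\in(1,2)$, $I=-(-\Delta)^s$ and $\jx=1+|x|$. The ball of radius $r$ around $x$ is $B_r(x)$, and $B_r=B_r(0)$. Sub- and supersolutions are viscosity ones and belong to $C(\rd)\cap\Ls$. From now on $f$ is continuous and satisfies (F2).

Section \ref{S2} contains the a priori estimates. Section \ref{S3} deals with existence, and Section \ref{S4} describes the set of eigenvalues. The uniqueness statements are proved in Section \ref{S5}, and the counterexample is constructed in Section \ref{S6}.

\section{A priori estimates}\label{S2}

Let $\cD$ be the linear space of those $w\in C^1(\rd)\cap\Ls$ for which the distribution $Iw$ is a continuous function. It contains $C^{1,1}_{\rm loc}(\rd)\cap\Ls$. For $w\in\cD$, the function $\cL w$ is continuous, and the mollifications $w_\eps$ satisfy $w_\eps\to w$ in $C^1_{\rm loc}$ and in $\Ls$, and $Iw_\eps\to Iw$ locally uniformly. We use the following known facts.
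\begin{itemize}
\item[(R1)] A viscosity solution of $\cL u=g$ in $\rd$, with $g$ continuous, is $C^1$ \cite[Section 2]{BT}. For the linear equation $-Iu=h$ with $h$ continuous, viscosity and distributional solutions coincide \cite[Chapter 3]{FR}. Hence $u$ is a viscosity solution of $\cL u=g$ if and only if $u\in\cD$ and $\cL u=g$ pointwise.
\item[(R2)] For $0<\eta<\sigma-1$,
$$\|u\|_{C^{1,\eta}(B_1)}\le C\bigl(\|Iu\|_{L^\infty(B_2)}+\|u\|_{L^\infty(B_2)}+\|u\|_{\Ls}\bigr).$$
Also, if $u\in C(\Omega)\cap\Ls$ and $Iu\in C^\eta_{\rm loc}(\Omega)$, with $\eta>0$ and $\eta,\eta+\sigma\notin\mathbb N$, then $u\in C^{\eta+\sigma}_{\rm loc}(\Omega)$. See \cite[Chapter 2]{FR}.
\end{itemize}

We first check that elements of $\cD$ can serve as test functions.

\begin{lem}\label{touch}
Let $w\in\cD$, let $g$ be continuous, and let $u$ be a supersolution of $\cL u=g$ near $x_0$. If $w-u$ has a global maximum at $x_0$, then
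$$\cL w(x_0)-g(x_0)\ge\int_{\rd}\bigl[(w-u)(x_0)-(w-u)(y)\bigr]K(y-x_0)\,dy\ge0.$$
If instead $u$ is a subsolution and $u-w$ has a global maximum at $x_0$, then $\cL w(x_0)\le g(x_0)$.
\end{lem}

\begin{proof}
Let $\zeta\in C_c^\infty(\rd)$ equal $|x-x_0|^2$ near $x_0$, and let $\phi=w_\eps-\eta\zeta$. For fixed small $r,\eta>0$, the maximum of $\phi-u$ over $\bar B_{2r}(x_0)$ is attained at points $x_\eps\to x_0$. Test $u$ at $x_\eps$ with the function equal to $\phi-(\phi-u)(x_\eps)$ in $B_r(x_\eps)$ and to $u$ elsewhere. This gives
$$g(x_\eps)\le\cL\phi(x_\eps)-\int_{|y-x_\eps|>r}\bigl[(\phi-u)(x_\eps)-(\phi-u)(y)\bigr]K(y-x_\eps)\,dy.$$
Let $\eps\to0$, then $\eta\to0$, then $r\to0$. The second assertion is proved in the same way.
\end{proof}

The next lemma is a quantitative form of the coercivity lemma in \cite[Section 3]{BT}.

\begin{lem}\label{lower}
Let $u\ge0$ be a supersolution of $\cL u=f-\lambda$ outside a ball. Then there is $c>0$ such that $u(x)\ge c|x|\,\underline f(|x|/2)^{1/m}$ for all large $|x|$.
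\end{lem}

\begin{proof}
Fix $\zeta\in C_c^\infty(B_1)$ with $\zeta(0)=1$. Let $R=|x|/2\ge1$ and $w(y)=\ell R\,\zeta((y-x)/R)$, where $\ell=c\,\underline f(R)^{1/m}$. Then $\cL w\le C(\ell+\ell^m)$. If $c$ is small and $|x|$ is large, it follows that $\cL w<f-\lambda$ in $B_R(x)$. A positive maximum of $w-u$ would be attained in $B_R(x)$, which Lemma \ref{touch} forbids. Hence $u(x)\ge w(x)=\ell R$.
\end{proof}

The following estimate sharpens the Lipschitz bound of \cite[Theorem 2.1]{BT} for the model equation. Its analogue for the Laplacian goes back to Lions \cite{Lio}. We prove it by the blow-up method of \cite{GS,PQS}. Liouville theorems related to the last step can be found in \cite{BQT}.

\begin{thm}\label{grad}
There is $C=C(d,s,m)$ such that, for all $u\in\cD$ and $R\ge1$,
$$\sup_{B_R}|\nabla u|^m\le CM,\qquad\text{where }M=1+\sup_{B_{2R}}|\cL u|+\|u\|_{\Ls}.$$
\end{thm}

\begin{proof}
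Suppose that $M^{-1}\sup_{B_R}|\nabla u|^m\to\infty$ along a sequence of pairs $(u,R)$, whose index we omit. Let $\kappa=\max\{\frac{d+\sigma}m,\frac{\sigma-1}{m-1}\}$. Let $x_0\in B_{2R}$ maximize $(2-|x|/R)^\kappa|\nabla u(x)|$ over $\bar B_{2R}$, and let $L$ be the maximum. Then $L^m/M\to\infty$. Put
$$\varrho=2R-|x_0|,\qquad\ell=|\nabla u(x_0)|=L(R/\varrho)^\kappa,\qquad r=\ell^{-\frac{m-1}{\sigma-1}}.$$
Since $\varrho\le2R$ and $R\ge1$, the choice of $\kappa$ gives
\begin{equation}\label{scales}
M+(R/\varrho)^{d+\sigma}M=o(\ell^m),\qquad r/\varrho\to0.
\end{equation}
In the ball $B'=B_{\varrho/2}(x_0)$ we have
\begin{equation}\label{weighted}
|\nabla u(x)|\le(1-|x-x_0|/\varrho)^{-\kappa}\ell\le2^\kappa\ell.
\end{equation}
Averaging over $B'$ yields $|u(x_0)|\le C\varrho^{-d}R^{d+\sigma}M+C\ell\varrho$. If $x\in B_{\varrho/4}(x_0)$ and $y\notin B'$, then $1+|y|\le C(R/\varrho)|y-x|$. Therefore, for such $x$,
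$$\int_{\rd\setminus B'}|u(y)-u(x_0)|K(y-x)\,dy\le C(R/\varrho)^{d+\sigma}M+C\ell\varrho^{1-\sigma}=o(\ell^m),$$
where we used \eqref{scales} and $\ell\varrho^{1-\sigma}=\ell^m(r/\varrho)^{\sigma-1}$.

Now define $U(y)=(r\ell)^{-1}\bigl[(u-u(x_0))\one_{B'}\bigr](x_0+ry)$. Then $|U(y)|\le2^\kappa|y|$ in $\rd$, and
$$IU=\tfrac1m|\nabla U|^m+o(1)\quad\text{uniformly in }B_{\varrho/(4r)}.$$
By (R2) and \eqref{weighted}, a subsequence converges in $C^1_{\rm loc}$ and in $\Ls$. The limit, still called $U$, belongs to $C^{1,\eta}_{\rm loc}$ and satisfies
$$IU=\tfrac1m|\nabla U|^m\ \text{ in }\rd,\qquad|\nabla U|\le1=|\nabla U(0)|.$$
Near the origin $\nabla U\ne0$, so repeated use of (R2) shows that $U$ is smooth there. Let $e=\nabla U(0)$ and $q=e\cdot\nabla U$. The bounded function $q$ has a global maximum at $0$, and $Iq=|\nabla U|^{m-2}\nabla U\cdot\nabla q$ near $0$. Thus $Iq(0)=0$, which forces $q\equiv1$ and $\nabla U\equiv e$. But then $IU=0\ne\frac1m|\nabla U|^m$, a contradiction.
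\end{proof}

\section{Existence of the eigenpair and characterization of $\lambda^*$}\label{S3}

We begin with a compactness lemma. It allows part of the weighted norm to escape to infinity, because this can only lower the eigenvalue.

\begin{lem}\label{compact}
Let $f_n\to f$ locally uniformly, where the $f_n$ are continuous and lie above a fixed continuous coercive function. Let $(u_n,\lambda_n)$ be eigenpairs for $f_n$ with $\inf u_n=0$ and $\sup_n\lambda_n<\infty$. Then, along a subsequence, $\lambda_n\to\lambda$ and $u_n\to u$ in $C^1_{\rm loc}$, and $(u,\lambda-c)$ is an eigenpair for $f$ for some $c\ge0$. If the $f_n$ satisfy {\rm(F1)} with the same $C$ and $\gamma$, then $c=0$.
\end{lem}

\begin{proof}
By Lemma \ref{lower}, $u_n$ vanishes at some point $y_n$. Lemma \ref{touch} with $w=0$ gives
$$\int_{\rd}u_n(y)K(y-y_n)\,dy\le\lambda_n-f_n(y_n).$$
Hence $\lambda_n$, $y_n$ and $\|u_n\|_{\Ls}$ are bounded. By Theorem \ref{grad} and (R2), a subsequence converges in $C^1_{\rm loc}$ to some $u\ge0$, and $u\in\Ls$ by Fatou's lemma.

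We may assume that the measures $u_n\omega_s\,dy$ converge weakly on the compact space $\rd\cup\{\infty\}$, to $u\omega_s\,dy+c'\delta_\infty$ with $c'\ge0$. For $\zeta\in C_c^\infty(\rd)$, the continuous function $I\zeta/\omega_s$ tends to $c_{d,s}\int\zeta$ at infinity. So $Iu_n\to Iu+c$ in distributions, with $c=c_{d,s}c'$. It follows that $u\in\cD$ and $\cL u=f-(\lambda-c)$.

Under a uniform bound (F1), Theorem \ref{grad} gives $u_n\le C\jx^{1+\gamma/m}$. This bound belongs to $\Ls$, and so $c'=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(i)]
The functions
\begin{equation}\label{fn}
f_n=\min\{f,\ n+\log\jx\}
\end{equation}
satisfy (F1)--(F2). By \cite[Theorem 1.1]{BT} they have eigenpairs $(u_n,\lambda_n)$ with $\inf u_n=0$ and
$$\lambda_n=\lambda^*(f_n)=\lambda_*(f_n)\le\min\{\lambda^*(f),\lambda_*(f)\}.$$
The sequence $\lambda_n$ is nondecreasing; let $\lambda$ be its limit. Every eigenvalue for $f$ is at least $\lambda^*(f)$, by definition. So if $\lambda=\infty$, then $\lambda^*=\lambda_*=\infty$ and there is no eigenpair.

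If $\lambda<\infty$, Lemma \ref{compact} provides an eigenpair $(u^*,\lambda-c)$. Then $\lambda^*\le\lambda-c\le\lambda\le\lambda^*$, so $c=0$ and $\lambda^*=\lambda\le\lambda_*$. Conversely, let $w\le0$ be a subsolution of $\cL w=f-\mu$. By Lemma \ref{lower}, $w-u^*$ attains its maximum, and Lemma \ref{touch} gives $\mu\le\lambda^*$. Hence $\lambda_*=\lambda^*$.
\end{proof}

From now on, $u^*$ denotes the eigenfunction constructed in this proof.

\begin{proof}[Proof of Theorem \ref{T2}(iii)]
The second implication follows from Lemma \ref{lower} and $u^*\in\Ls$.

For the first, let $G(r)=\frac mr\int_r^{2r}\overline f^{\,1/m}$. The assumed convergence and the monotonicity of $\overline f$ give $\overline f(r)^{1/m}\le Cr^{\sigma-1}$ for $r\ge1$. Consequently
$$m\overline f(r)^{1/m}\le G(r)\le m\overline f(2r)^{1/m},\qquad|G'(r)|\le Cr^{\sigma-2}\qquad(r\ge1).$$
Take a radial $V\in C^2(\rd)$, $V\ge0$, with radial derivative $G$ for $|x|\ge1$. Then $V\le C\jx\,\overline f(2\jx)^{1/m}$, so $V\in\Ls$. Also $V\le C\jx^\sigma$ and $|D^2V|\le C\jx^{\sigma-2}$. Splitting the integral at $|y-x|=\jx/2$, we obtain
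$$|IV(x)|\le C\jx^{\sigma-2}\jx^{2-\sigma}+CV(x)\jx^{-\sigma}+C\|V\|_{\Ls}\le C.$$
Since $\frac1m|\nabla V|^m\ge f$ for $|x|\ge1$, we have $\cL V\ge f-C$ in $\rd$. Thus $\lambda^*<\infty$.
\end{proof}

\section{The set of eigenvalues}\label{S4}

In this section $f$ satisfies (F1). Fix $\gamma'\in(\gamma,m(\sigma-1))$. For $\eps\in(0,1]$, let $f^\eps=f+\eps|x|^{\gamma'}$, and let $(u^\eps,\lambda^*(f^\eps))$ be an eigenpair for $f^\eps$ with $\inf u^\eps=0$. By Lemma \ref{lower},
\begin{equation}\label{ueps}
u^\eps(x)\ge c_\eps|x|^{1+\gamma'/m}\quad\text{for large }|x|.
\end{equation}
As $\eps\downarrow0$, $\lambda^*(f^\eps)$ decreases to a limit $\bar\lambda\ge\lambda^*(f)$. By Lemma \ref{compact}, $u^\eps\to\bar u$ along a sequence, and $(\bar u,\bar\lambda)$ is an eigenpair for $f$.

\begin{proof}[Proof of Theorem \ref{T2}(iv)]
Let $(v,\lambda)$ be an eigenpair for $f$. By Theorem \ref{grad}, $v\le C\jx^{1+\gamma/m}$. In view of \eqref{ueps}, $v-u^\eps$ attains its maximum, and Lemma \ref{touch} gives $\lambda\le\lambda^*(f^\eps)$. So all eigenvalues lie in $[\lambda^*,\bar\lambda]$. Both endpoints are eigenvalues.

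Now let $\lambda^*<\lambda<\bar\lambda$, and put $f^{\eps,t}=f+\min\{t,\eps|x|^{\gamma'}\}$ for $t\ge0$. By the definition of $\lambda^*$, the map $t\mapsto\lambda^*(f^{\eps,t})$ is nondecreasing, $1$-Lipschitz and bounded by $\lambda^*(f^\eps)$. At $t=0$ it equals $\lambda^*(f)$. By Lemma \ref{compact}, its limit as $t\to\infty$ is an eigenvalue for $f^\eps$, and is therefore at least $\lambda^*(f^\eps)\ge\bar\lambda$. Hence $\lambda^*(f^{\eps,t(\eps)})=\lambda$ for some $t(\eps)$. Letting $\eps\to0$ and using Lemma \ref{compact} again, we find that $\lambda$ is an eigenvalue for $f$.
\end{proof}

\section{Uniqueness results and monotonicity of the critical eigenvalue}\label{S5}

All our uniqueness statements come from one property.

\begin{defi}
An eigenpair $(v,\lambda)$ is \emph{approximable} if there are bounded functions $w_n\in\cD$ and numbers $\eps_n\in(0,1)$ such that $\eps_n\to0$, $w_n\to v$ locally uniformly, and
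$$\cL w_n\le f-\lambda+\eps_n\quad\text{in }\rd.$$
\end{defi}

\begin{lem}\label{rigid}
Let $(v,\lambda)$ be approximable, and let $u$ be bounded from below.
\begin{itemize}
\item[(a)] If $u$ is a supersolution of $\cL u=f-\lambda$ outside a ball, then $v-u$ attains its maximum over $\rd$.
\item[(b)] If $u$ is a supersolution of $\cL u=f-\mu$ in $\rd$ with $\mu\le\lambda$, then $\mu=\lambda$ and $v-u$ is constant.
\end{itemize}
\end{lem}

\begin{proof}
(a) Choose a closed ball $B$ outside which $u$ is a supersolution and $f-\lambda\ge1$. Since $m>1$,
$$\cL\bigl((1-\eps_n)w_n\bigr)\le(1-\eps_n)(f-\lambda+\eps_n)<f-\lambda\quad\text{outside }B.$$
By Lemma \ref{lower}, $(1-\eps_n)w_n-u$ attains its maximum. By Lemma \ref{touch}, it does so in $B$. Letting $n\to\infty$ gives $v-u\le\max_B(v-u)$ in $\rd$.

(b) By (a), $v-u$ has a global maximum point $x_0$. Lemma \ref{touch} yields
$$0\ge\mu-\lambda\ge\int_{\rd}\bigl[(v-u)(x_0)-(v-u)(y)\bigr]K(y-x_0)\,dy\ge0,$$
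and the conclusion follows.
\end{proof}

\subsection{Truncation of the solution}

\begin{prop}\label{trunc}
If {\rm(F3)} holds with $\gamma\le\gamma_c(\gamma_0)$, then every eigenpair is approximable.
\end{prop}

\begin{proof}
Let $(v,\lambda)$ be an eigenpair, normalized so that $v\ge1$. By Theorem \ref{grad}, Lemma \ref{lower} and (F3),
\begin{equation}\label{three}
|\nabla v|\le C\jx^{\gamma/m},\qquad v\ge c\jx^{1+\gamma_0/m},\qquad1+|f-\lambda|\ge c\jx^{\gamma_0}.
\end{equation}
For small $\eps>0$ and $t\ge1$, put
$$\varphi(t)=1+\int_1^t\max\{1-\eps\log r,0\}\,dr.$$
This function is bounded, concave and $C^{1,1}$, and $0\le\varphi'\le1$. Moreover, $\varphi(t)\to t$ and $\varphi'(t)\to1$ locally uniformly as $\eps\to0$. Let
$$D(t',t)=\varphi(t)+\varphi'(t)(t'-t)-\varphi(t')=\int_t^{t'}\bigl(\varphi'(t)-\varphi'(r)\bigr)\,dr\ge0.$$
Fix $q\in(1,\sigma)$. From $|\varphi'(t)-\varphi'(r)|\le\min\{1,\eps|\log(r/t)|\}$ we get
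\begin{align}
D(t',t)&\le C\eps t\,\min\Bigl\{\Bigl|\frac{t'-t}t\Bigr|^2,\Bigl|\frac{t'-t}t\Bigr|^q\Bigr\}&&\text{for all }t,t'\ge1,\label{D1}\\
D(t',t)&\le t'\min\{1,\eps\log t'\}&&\text{for }t'\ge t\ge1.\label{D2}
\end{align}
We have $\varphi(v)\in\cD$ and
$$I\varphi(v)=\varphi'(v)Iv-E,\qquad E(x)=\int_{\rd}D(v(y),v(x))K(y-x)\,dy.$$
This is immediate for smooth $v$. It follows for $v\in\cD$ by mollification, since $D(t',t)\le\min\{|t'-t|,|t'-t|^2\}$.

To estimate $E(x)$, let $Y$ be the set of $y$ such that $|y|>2\jx$ and $v(y)>v(x)$. For $y\notin Y$,
$$|v(y)-v(x)|\le L|y-x|,\qquad L=C\jx^{\gamma/m}.$$
Indeed, for $|y|\le2\jx$ this is the gradient bound. Otherwise $v(y)\le v(x)$, and $|v(y)-v(x)|\le v(x)\le C\jx^{1+\gamma/m}\le L|y-x|$. By \eqref{D1} and scaling, the complement of $Y$ contributes at most $C\eps L^\sigma v(x)^{1-\sigma}$ to $E(x)$. By \eqref{D2}, the set $Y$ contributes at most
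$$C\int_{\rd}v\min\{1,\eps\log v\}\,\omega_s\,dy.$$
This quantity does not depend on $x$, and it tends to $0$ with $\eps$ by dominated convergence.

The condition $\gamma\le\gamma_c(\gamma_0)$ says exactly that
$$\frac{\sigma\gamma}m-(\sigma-1)\Bigl(1+\frac{\gamma_0}m\Bigr)\le\gamma_0.$$
Hence \eqref{three} gives $L^\sigma v^{1-\sigma}\le C(1+|f-\lambda|)$. We conclude that $E\le\delta(1+|f-\lambda|)$ in $\rd$, for some $\delta=\delta(\eps)\to0$.

Put $w=(1-\delta)\varphi(v)$ and $\theta=(1-\delta)\varphi'(v)\in[0,1-\delta]$. Since $\theta^m\le\theta$,
$$\cL w\le\theta(f-\lambda)+\delta(1+|f-\lambda|).$$
Where $f\ge\lambda$, the right-hand side is at most $f-\lambda+\delta$. On the bounded set $\{f<\lambda\}$ it converges uniformly to $f-\lambda$. Finally, $w$ is bounded and $w\to v$ locally uniformly as $\eps\to0$.
\end{proof}

\subsection{Truncation of the derivative on the line}

\begin{prop}\label{line}
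If $d=1$, then every eigenpair is approximable.
\end{prop}

\begin{proof}
Let $(v,\lambda)$ be an eigenpair with $v\ge0$. For $N\ge1$, put
$$\mathfrak m=\int_0^{5N}v,\qquad A=\frac{1+2\mathfrak m}{N^2},\qquad\eta_N=N^{-1-\sigma}+\int_\R\frac{v(y)}{(N+|y|)^{1+\sigma}}\,dy.$$
Then $AN^{1-\sigma}\le C\eta_N$, and $\eta_N\to0$ because $v\in\Ls$.

\medskip\noindent\textbf{Step 1: Choice of the cutoff.}
For $t\in[2N,3N]$, let $\xi(t)$ be the largest maximum point in $[0,5N]$ of
$$\Phi_t(y)=\int_0^yv-\frac A2(y-t)^2.$$
Since $\Phi_{t'}-\Phi_t$ is increasing for $t'>t$, the function $\xi$ is nondecreasing. From $\Phi_t(\xi(t))\ge\Phi_t(t)\ge0$ we get $|\xi(t)-t|<N$. Thus $\xi(t)\in(N,4N)$ is an interior maximum point, and
\begin{equation}\label{contact}
v(\xi(t))=A(\xi(t)-t)\le AN.
\end{equation}
Let $\nu$ be the image under $\xi$ of the uniform probability measure on $[2N,3N]$. As $t=\xi(t)-v(\xi(t))/A$ and $v\in C^1$, we have $|t-t'|\le C_N|\xi(t)-\xi(t')|$. So $\nu$ has a bounded density. Define
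$$\chi_+(x)=\nu((x,\infty)),\qquad v_+(x)=\int v(\min\{x,\xi\})\,\nu(d\xi).$$
Then $v_+=v$ on $(-\infty,N]$, $v_+'=\chi_+v'$, and $\chi_+=0$ on $[4N,\infty)$. Furthermore,
\begin{equation}\label{comm}
\chi_+Iv-Iv_+=\mathcal E,\qquad\mathcal E(x)=\int e(\xi,x)\,\nu(d\xi),
\end{equation}
where
$$e(\xi,x)=\begin{cases}\displaystyle\int_\xi^\infty(v(y)-v(\xi))K(y-x)\,dy&\text{if }x<\xi,\\[3mm]
\displaystyle\int_{-\infty}^\xi(v(\xi)-v(y))K(y-x)\,dy&\text{if }x>\xi.\end{cases}$$
Locally, $|e(\xi,x)|\le C(1+|x-\xi|^{1-\sigma})$. Since $\sigma<2$ and $\nu$ has a bounded density, $\mathcal E$ is continuous. Identity \eqref{comm} follows from Fubini's theorem when $v$ is smooth, and in general by mollifying $v$ with $\nu$ fixed. In particular, $v_+\in\cD$.

\medskip\noindent\textbf{Step 2: $\mathcal E\le C\eta_N$ on $\R$.}
Write
$$K(y)=\min\{K(y),K(N)\}+\int_0^N\one_{\{|y|<r\}}|K'(r)|\,dr.$$
Since $v\ge0$, the first term contributes to $e(\xi,x)$ at most $C\int_0^\infty v(y)(N+y)^{-1-\sigma}dy$ if $x<\xi$. By \eqref{contact}, it contributes at most $Cv(\xi)N^{-\sigma}\le CAN^{1-\sigma}$ if $x>\xi$. Both bounds are at most $C\eta_N$.

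The kernel $\one_{\{|y|<r\}}$, with $r<N$, contributes to $\mathcal E(x)$ the sum over $y=x+r$ and $y=x-r$ of
$$Q=\frac1N\int_J\int_{\xi(t)}^y\bigl(v(z)-v(\xi(t))\bigr)\,dz\,dt.$$
Here the inner integral is oriented, and $J$ is the interval of those $t$ for which $\xi(t)$ lies strictly between $x$ and $y$. We claim that $Q\le Ar^3/(4N)$.

We may assume $J\ne\emptyset$, and then $y\in(0,5N)$. Put $q(t)=|\xi(t)-y|$, so that $q\le r$ on $J$, and put $\Delta(t)=\max\Phi_t-\Phi_t(y)\ge0$. By \eqref{contact},
$$\int_{\xi(t)}^y\bigl(v(z)-v(\xi(t))\bigr)\,dz=\frac A2q(t)^2-\Delta(t).$$
The function $\Delta$ is a maximum of affine functions of $t$, and $\Delta'(t)=A(\xi(t)-y)$ almost everywhere. Let $(t_0,t_1)=(\inf J,\sup J)$ if $y>x$, and $(t_0,t_1)=(\sup J,\inf J)$ if $y<x$. As $\Delta(t_1)\ge0$, we have $\Delta(t)\ge A\bigl|\int_t^{t_1}q\bigr|$ for $t\in J$. By Fubini's theorem, $\int_J\Delta\ge A\int_Jq(t)|t-t_0|\,dt$. Hence
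$$Q\le\frac AN\int_Jq(t)\Bigl(\frac{q(t)}2-|t-t_0|\Bigr)dt\le\frac{Ar^3}{4N},$$
because the integrand is at most $r^2/2$ and is nonpositive for $|t-t_0|\ge r/2$. This proves the claim. Since $\frac AN\int_0^Nr^3|K'(r)|\,dr=CAN^{1-\sigma}$, Step 2 is complete.

\medskip\noindent\textbf{Step 3: Conclusion.}
By reflection we obtain $v_-$ and $\chi_-$, cut off on the negative half-line. Let $w=v_++v_--v$ and $\chi=\chi_++\chi_--1$. Then $w'=\chi v'$, where $0\le\chi\le1$, $\chi=1$ on $[-N,N]$ and $\chi=0$ outside $[-4N,4N]$. So $w\in\cD$ is bounded and equals $v$ on $[-N,N]$. If $N$ is so large that $\{f<\lambda\}\subset[-N,N]$, then
$$\cL w\le-\chi Iv+\frac{\chi^m}m|v'|^m+C\eta_N\le\chi(f-\lambda)+C\eta_N\le f-\lambda+C\eta_N.$$
Letting $N\to\infty$ proves the proposition.
\end{proof}

\subsection{Proofs of the uniqueness statements}

\begin{proof}[Proof of Theorem \ref{T1}(i) and (ii)]
Let $(v,\lambda)$ be an eigenpair. By Theorem \ref{T2}(i), $\lambda^*\le\lambda$ and $u^*$ exists. By Proposition \ref{line} or Proposition \ref{trunc}, $(v,\lambda)$ is approximable. Lemma \ref{rigid}(b), applied with $u=u^*$, shows that $\lambda=\lambda^*$ and that $v-u^*$ is constant.
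\end{proof}

\begin{lem}\label{minimal}
If $\lambda^*<\infty$, then $(u^*,\lambda^*)$ is approximable.
\end{lem}

\begin{proof}
Recall that $(u^*,\lambda^*)$ is a limit of eigenpairs $(u_n,\lambda_n)$ for the functions $f_n\le f$ in \eqref{fn}. Each $f_n$ satisfies (F3) with $\gamma_0=0$ and $\gamma=\gamma_c(0)$. By Proposition \ref{trunc}, there are bounded $w_n\in\cD$ such that $|w_n-u_n|\le1/n$ in $B_n$ and
$$\cL w_n\le f_n-\lambda_n+\tfrac1n\le f-\lambda^*+\bigl(\lambda^*-\lambda_n+\tfrac1n\bigr).$$
The last bracket tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(ii)]
Uniqueness of $u^*$ follows from Lemmas \ref{minimal} and \ref{rigid}(b). If $g\le f$, then $\lambda^*(g)\le\lambda^*(f)$. Suppose that equality holds. Then $u^*$ is a supersolution of $\cL u=g-\lambda^*(g)$. By the same two lemmas, applied to $g$, it solves this equation. Hence $g=f$.
\end{proof}

\section{Non-uniqueness above the threshold}\label{S6}

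Throughout this section, $d\ge2$ and $\gamma_c(\gamma_0)<\gamma<m(\sigma-1)$. Theorem \ref{T1}(iii) is a consequence of the following construction.

\begin{prop}\label{barriers}
There exist $f\in C^\infty(\rd)$ satisfying {\rm(F2)} and {\rm(F3)}, and nonnegative functions $v\in\cD$ and $z\in C(\rd)\cap\Ls$, with these properties:
\begin{itemize}
\item[(a)] $v\le C\jx^{1+\gamma/m}$, and $f-\cL v\to+\infty$ as $|x|\to\infty$;
\item[(b)] for every $M\in\R$, $z$ is a supersolution of $\cL z=f+M$ outside some ball;
\item[(c)] $\sup(v-z)=+\infty$.
\end{itemize}
\end{prop}

\begin{proof}[Proof of Theorem \ref{T1}(iii)]
We use the notation of Section \ref{S4}. By (a) and \eqref{ueps}, $v-u^\eps$ attains its maximum at some point $y_\eps$. By Lemma \ref{touch},
$$(f-\cL v)(y_\eps)\le\lambda^*(f^\eps)\le\lambda^*(f^1).$$
So the points $y_\eps$ stay bounded, and $v-u^\eps\le v(y_\eps)\le C$. In the limit, $v\le\bar u+C$.

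On the other hand, (b) and Lemmas \ref{minimal} and \ref{rigid}(a) give $u^*\le z+C$. By (c), $\bar u-u^*$ is unbounded. Theorem \ref{T2}(ii) then rules out $\bar\lambda=\lambda^*$, and Theorem \ref{T2}(iv) completes the proof.
\end{proof}

The idea behind Proposition \ref{barriers} is as follows. Space contains a sequence of tubes whose walls are too expensive to cross by drifting. The cheap way out of the $k$-th tube is to wait for a jump in a certain ball $S_k$, and with a fixed probability the jump lands in the next tube. We tune this probability so that values growing like $R_k^\alpha$ decrease on average, while values growing like $R_k^\beta$, with $\beta>\alpha$, increase on average. The former give $z$ and the latter give $v$.

\begin{proof}[Proof of Proposition \ref{barriers}]
\textbf{Step 1: Exponents.}
Choose $a>\gamma_0/m$ with $\gamma_c(ma)<\gamma$, that is,
\begin{equation}\label{acond}
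(\sigma-1)(1+a)+ma<\sigma\gamma/m.
\end{equation}
Since $\gamma/m<\sigma-1$, this implies $ma<(\sigma-1)^2<1$. So $\vartheta=(1+a-ma)/\sigma$ lies in $(0,1)$, and \eqref{acond} reads $1+a-\vartheta<\gamma/m$. Fix $\eps>0$ so small that the numbers
$$\beta=1+a+\eps,\qquad\tau=\vartheta+\eps/2,\qquad p=\beta-\sigma\vartheta=ma+\eps$$
satisfy $\tau<1$ and $\beta-\vartheta<\gamma/m$. In particular, $\beta<1+\gamma/m<\sigma$. Next fix $\alpha\in(1,\beta)$ such that
\begin{equation}\label{alpha}
m(\alpha-1)>p,\qquad\alpha-\sigma\tau>ma,\qquad\alpha>\beta+\vartheta-\tau.
\end{equation}
This is possible because all three strict inequalities hold for $\alpha=\beta$. Note that $p<m(\beta-\vartheta)<\gamma$.

\medskip\noindent\textbf{Step 2: The tubes.}
Let $\Lambda$ be large, and define $N$ by
\begin{equation}\label{Ndef}
N^{d-1+\sigma}=\Lambda^{(\alpha+\beta)/2-\sigma\tau}.
\end{equation}
The exponent on the right is positive, so we may assume $\Lambda\ge8$, $\Lambda^\tau\ge4$ and $N\ge10$. Below, $c$ and $C$ are independent of $\Lambda$ and $k$, whereas $C_\Lambda$ may depend on $\Lambda$. Put
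$$R_k=\Lambda^k,\qquad r_k=R_k^\tau,\qquad\theta_k=R_k^\vartheta,\qquad h_k=R_k^\beta,\qquad A_k=10R_k^\alpha.$$
By \eqref{alpha}, $h_k\theta_k/(A_kr_k)\to0$. We only use indices $k\ge k_0$, where $k_0=k_0(\Lambda)$ is so large that
$$8\theta_k\le r_k,\qquad8Nr_k\le R_{k-1},\qquad4A_k\le h_k,\qquad h_k\theta_k\le A_kr_k.$$
Let $\rho_k$ be the distance to the half-line $\{te_1+Nr_ke_2:\ t\ge R_{k-1}\}$. Let $P_k=R_ke_1+Nr_ke_2$ and $t_k=(\rho_k-r_k)/\theta_k$, and define
$$T_k=\{\rho_k<2r_k\},\qquad W_k=\{0\le t_k\le1\},\qquad\widetilde W_k=\{|t_k|\le2\},\qquad S_k=B_{r_k/2}(P_k).$$
The last three sets lie in $T_k$. Looking at the coordinates $x_2$ and $x_1$, we see that
\begin{equation}\label{geom}
\operatorname{dist}(T_j,T_k)\ge\tfrac12Nr_k\ \text{ for }j<k,\qquad x_1\ge\tfrac12\max\{|x|,R_{k-1}\}\ \text{ in }T_k.
\end{equation}
The function $\rho_k$ is convex. Off the half-line it is locally $C^{1,1}$, with $|\nabla\rho_k|=1$ and $|D^2\rho_k|\le C/\rho_k$, and it satisfies
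\begin{equation}\label{rho}
\partial_1\rho_k\le0,\qquad\partial_1\rho_k=0\ \text{ if }x_1\ge R_{k-1},\qquad\nabla\rho_k(x)\cdot(x-P_k)\ge0.
\end{equation}
A ball of radius $\varrho\ge r_j/4$ meets $T_j$ in measure at most $Cr_j^{d-1}\varrho$, and $\widetilde W_j$ in measure at most $C\theta_jr_j^{d-2}\varrho$. Summing over dyadic annuli gives
\begin{equation}\label{tube}
\int_{T_j}K(y-x)\,dy\le\frac{Cr_j^{d-1}}{\delta^{d-1+\sigma}},\qquad\int_{\widetilde W_j}K(y-x)\,dy\le\frac{C\theta_jr_j^{d-2}}{\delta^{d-1+\sigma}},
\end{equation}
whenever the distance from $x$ to the domain of integration is at least $\delta\ge r_j/4$.

\medskip\noindent\textbf{Step 3: The functions $v$ and $f$.}
Let $\chi$ be smooth and nonincreasing, with $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[1,\infty)$. Put
$$v_k=h_k\chi(t_k),\qquad v=\sum_{k\ge k_0}v_k.$$
Then $v\in C^{1,1}_{\rm loc}$ and $0\le v\le C_\Lambda\jx^\beta$, so $v\in\cD$. Outside $T_k$ we have $Iv_k\ge0$. Since $|D^2v_k|\le Ch_k\theta_k^{-2}$, we have $|Iv_k|\le Ch_k\theta_k^{-\sigma}=CR_k^p$ everywhere. Hence $\cL v\le0$ outside the tubes, and
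$$\cL v\le C_\Lambda|x|^p+C(h_k/\theta_k)^m\one_{W_k}\quad\text{in }T_k.$$

Let $x\in S_k$. Then $\nabla v(x)=0$ and $Iv_k(x)\ge-Ch_kr_k^{-\sigma}$. The cylinder
$$\{y:\ \rho_{k+1}(y)\le r_{k+1},\ R_k\le y_1\le R_k+Nr_{k+1}\}$$
has measure $cNr_{k+1}^d$ and lies within distance $CNr_{k+1}$ of $x$. By \eqref{Ndef},
$$Iv_{k+1}(x)\ge c\,h_{k+1}N^{1-d-\sigma}r_{k+1}^{-\sigma}=c\,\Lambda^{(\beta-\alpha)/2}h_kr_k^{-\sigma}.$$
So, if $\Lambda$ is large, $\cL v\le0$ in every $S_k$.

The function $\max\{\cL v,0\}+|x|^{ma}$ is continuous. We can therefore choose $f\in C^\infty(\rd)$ with
$$1\le f-\max\{\cL v,0\}-|x|^{ma}\le2.$$
Then
\begin{equation}\label{fup}
f\le C_\Lambda\jx^p+C\sum_k(h_k/\theta_k)^m\one_{W_k}\ \text{ in }\rd,\qquad f\le CR_k^{ma}\ \text{ in }S_k.
\end{equation}
By \eqref{geom}, $(h_k/\theta_k)^m\le C_\Lambda|x|^{m(\beta-\vartheta)}\le C_\Lambda\jx^\gamma$ in $T_k$. Together with $\gamma_0<ma<p<\gamma$, this proves (F2), (F3) and (a).

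\medskip\noindent\textbf{Step 4: The function $z$.}
Let $g$ be smooth and nondecreasing, with $g=0$ on $(-\infty,-1]$, $g'\ge1$ on $[0,1]$, and $g$ constant on $[2,\infty)$. Let $\psi_k(x)=\Psi_k(|x-P_k|)$, where $\Psi_k$ is smooth, $\Psi_k(0)=0$, $\Psi_k'$ is supported in $[r_k/4,3R_k]$, and
$$0\le\Psi_k'\le\frac1{R_k},\qquad\Psi_k'=\frac1{R_k}\ \text{ on }[r_k/2,2R_k],\qquad|\Psi_k''|\le\frac C{r_kR_k}.$$
Thus $0\le\psi_k\le3$ and $|I\psi_k|\le Cr_k^{1-\sigma}/R_k$. Define
$$z_k^{\rm in}=A_k(1+\psi_k)+h_kg(t_k),\qquad z_k^{\rm out}=h_kg(1-t_k),\qquad z_k=\min\{z_k^{\rm in},z_k^{\rm out}\}.$$
Then $z_k=A_k(1+\psi_k)$ where $t_k\le-1$, and $z_k=0$ where $t_k\ge2$. Consequently
\begin{equation}\label{zk}
0\le z_k\le A_k(1+\psi_k)\one_{T_k}+Ch_k\one_{\widetilde W_k}.
\end{equation}
Put
$$V=(1+|x|^2)^{\alpha/2},\qquad Z=V+\sum_{k\ge k_0}z_k,\qquad z=\kappa Z,$$
where $\kappa\ge1$ will be chosen last. We have $Z\le C_\Lambda\jx^\beta$, so $z\in\Ls$. Also $IV$ is bounded, because $\alpha<\sigma$. Property (c) holds for every $\kappa$, since $v(P_k)=R_k^\beta$ and $Z(P_k)=O(R_k^\alpha)$.

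Both $z_k^{\rm in}$ and $z_k^{\rm out}$ are $C^{1,1}$ and bounded by $Ch_k$, with second derivatives bounded by $Ch_k\theta_k^{-2}$. Hence
\begin{equation}\label{semi}
z_k(x+y)+z_k(x-y)-2z_k(x)\le Ch_k\min\{1,|y|^2/\theta_k^2\},
\end{equation}
and $Z$ is locally semiconcave. Suppose that a $C^2$ function touches $Z$ from below at $x$. Then $Z$ is differentiable at $x$ and its second differences at $x$ are $O(|y|^2)$. So $\cL z(x)$ is defined classically, and it is a lower bound for $\cL$ evaluated on the corresponding test function for $z$. To prove (b), it therefore suffices to show that $\cL z(x)-f(x)\to+\infty$ as $|x|\to\infty$ along such contact points. In the next two steps, $x$ is a contact point with $|x|\ge1$.

\medskip\noindent\textbf{Step 5: Points outside the balls $S_k$.}
By \eqref{semi}, $Iz_j(x)\le CR_j^p$. Summing over those $j$ with $R_{j-1}\le4|x|$ gives at most $C_\Lambda|x|^p$. The remaining $z_j$ are supported in $\{|y|\ge2|x|\}$, and together they contribute at most $C\int_{|y|\ge2}Z(y)|y|^{-d-\sigma}dy\le C_\Lambda$. Thus
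\begin{equation}\label{IZ}
IZ(x)\le C_\Lambda|x|^p.
\end{equation}

We claim that
\begin{equation}\label{slope}
|\nabla Z(x)|\ge c|x|^{\alpha-1}\quad\text{if }x\notin\textstyle\bigcup_kS_k.
\end{equation}
Outside the tubes $\nabla Z=\nabla V$, and the claim is clear. Let $x\in T_k\setminus S_k$. Then $\partial_1V(x)\ge c|x|^{\alpha-1}$ by \eqref{geom}. Moreover, $\nabla z_k(x)$ is the gradient of a function that attains the minimum defining $z_k(x)$. There are three cases.
\begin{itemize}
\item If $z_k(x)=z_k^{\rm out}(x)$, then $\partial_1z_k(x)\ge0$ by \eqref{rho}. Hence $\partial_1Z(x)\ge\partial_1V(x)$.
\item If $z_k(x)=z_k^{\rm in}(x)$ and $|x-P_k|\ge2R_k$, then $x_1>R_k$. So $\partial_1\rho_k(x)=0$ and $\partial_1\psi_k(x)\ge0$, and again $\partial_1Z(x)\ge\partial_1V(x)$.
\item If $z_k(x)=z_k^{\rm in}(x)$ and $|x-P_k|\le2R_k$, then $|x|\le4R_k$ and $|\nabla V(x)|\le8R_k^{\alpha-1}$. By \eqref{rho}, the derivative of $z_k$ in the direction of $x-P_k$ is at least $A_k/R_k=10R_k^{\alpha-1}$. Hence $|\nabla Z(x)|\ge2R_k^{\alpha-1}$.
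\end{itemize}
This proves \eqref{slope}.

If $x\in W_k$, then $g'(t_k)\ge1$ and $g'(1-t_k)\ge1$. So $|\nabla z_k(x)|\ge h_k/\theta_k-A_k/R_k\ge h_k/(2\theta_k)$. As $|\nabla V(x)|\le C|\nabla Z(x)|$ by \eqref{slope}, we also get $|\nabla Z(x)|\ge c\,h_k/\theta_k$. Combining this with \eqref{fup}, \eqref{IZ} and \eqref{slope}, we find
$$\cL z(x)-f(x)\ge c\kappa^m|x|^{m(\alpha-1)}-\kappa C_\Lambda|x|^p+(c\kappa^m-C)\sum_k(h_k/\theta_k)^m\one_{W_k}(x).$$
Fix $\kappa$ so that $c\kappa^m\ge C$. By \eqref{alpha}, the right-hand side then tends to $+\infty$ as $|x|\to\infty$.

\medskip\noindent\textbf{Step 6: Points in the balls $S_k$.}
Let $x\in S_k$. By \eqref{zk}, $z_k\le A_k\one_{T_k}+A_k\psi_k+Ch_k\one_{\widetilde W_k}$, with equality near $x$. We have $\int_{\rd\setminus T_k}K(y-x)\,dy\ge cr_k^{-\sigma}$ and $\operatorname{dist}(x,\widetilde W_k)\ge r_k/4$. So \eqref{tube} gives
$$Iz_k(x)\le A_kr_k^{-\sigma}\Bigl(-c+C\frac{r_k}{R_k}+C\frac{h_k\theta_k}{A_kr_k}\Bigr).$$
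For $j\ne k$, we use \eqref{zk}, \eqref{tube} and $h_j\theta_j\le A_jr_j$ to obtain
$$Iz_j(x)\le CA_jr_j^{d-1}\operatorname{dist}(x,T_j)^{1-d-\sigma}.$$
By \eqref{geom} and \eqref{Ndef}, it follows that
\begin{align*}
\sum_{j<k}Iz_j(x)&\le Cr_k^{-\sigma}\sum_{j<k}A_j\le C\Lambda^{-\alpha}A_kr_k^{-\sigma},\\
Iz_{k+1}(x)&\le CA_{k+1}N^{1-d-\sigma}r_{k+1}^{-\sigma}=C\Lambda^{-(\beta-\alpha)/2}A_kr_k^{-\sigma}.
\end{align*}
The functions $z_j$ with $j\ge k+2$ are supported in $\{|y|\ge2|x|\}$, and they contribute at most $C_\Lambda$ in total.

Now fix $\Lambda$ large enough for Step 3 and for $C\Lambda^{-\alpha}+C\Lambda^{-(\beta-\alpha)/2}\le c/2$. Recall that $r_k/R_k\to0$, $h_k\theta_k/(A_kr_k)\to0$ and $A_kr_k^{-\sigma}=10R_k^{\alpha-\sigma\tau}\to\infty$. Hence $-IZ(x)\ge c'R_k^{\alpha-\sigma\tau}$ for some $c'>0$ and all large $k$. By \eqref{fup} and \eqref{alpha},
$$\cL z(x)-f(x)\ge c'R_k^{\alpha-\sigma\tau}-CR_k^{ma}\longrightarrow+\infty\quad\text{as }k\to\infty.$$
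Together with Step 5, this proves (b).
\end{proof}

\end{document}
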